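\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\fb}{\,\mathrm{fb}}
\newcommand{\neu}{\tilde{\chi}^0_1}
\newcommand{\sm}{\tilde{\mu}_{\rm R}}
\newcommand{\se}{\tilde{e}_{\rm R}}
\newcommand{\Em}{E_{\rm max}}
\newcommand{\lum}{{\cal L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Slepton measurements with small mass differences\\[.5ex]
at a muon collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shielding cones prevent a muon collider detector from vetoing two-photon
events. For this reason, slepton measurements were found to need a
slepton-neutralino mass difference $\Delta m$ of order 100~GeV. Here it is shown
that a few GeV are enough if the sleptons are boosted. Their decay leptons are
nearly back-to-back but have unequal energies, and the two-photon cross section
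is not enhanced in this configuration. A lower bound on the signal and an upper
bound on the two-photon background are derived analytically, at leading order
and in the equivalent-photon approximation, for cones of up to $20^\circ$. With
1~ab$^{-1}$ at 3~TeV and a lepton threshold of 5~GeV, the statistical $5\sigma$
reach for a 300~GeV smuon extends to $\Delta m=2.6$~GeV. At $\Delta m=5$~GeV,
both the smuon mass and $\Delta m$ can be determined to better than 3\% from a
single center-of-mass energy. Neither a forward muon detector nor a hard
initial-state photon is needed.
\end{abstract}

\section{Introduction}

The detector of a muon collider (MC) is blind in two cones around the beam axis,
which hold the shielding against muon decay products. Beam muons that radiate
photons and then enter these cones are lost, so that $\gamma\gamma\to\ell^+\ell^-$
imitates the slepton signals
\begin{equation}
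\mu^+\mu^-\to\sm^+\sm^-\to\mu^+\mu^-\neu\neu, \qquad
\mu^+\mu^-\to\se^+\se^-\to e^+e^-\neu\neu .
\end{equation}
Let $M$ and $m$ be the slepton and neutralino masses, and $\Delta m=M-m$.
Freitas \cite{freitas} showed that masses and spin can be measured for
$\Delta m\gtrsim{\cal O}(100\gev)$, and concluded that co-annihilation scenarios
would be hard to access. Homiller, Lu and Reece \cite{hlr} updated the endpoint
analysis and also found that the precision degrades quickly as $m\to M$. This gap
matters. Co-annihilation of a bino with R-sleptons remains viable for masses of
130--430~GeV \cite{hnt}, and it calls for $\Delta m\lesssim10$~GeV \cite{chy}.

The established remedies use an additional particle. One can veto the scattered
beam lepton, as at an $e^+e^-$ collider \cite{martyn}, but at a MC this takes a
dedicated forward detector \cite{rsw}. Alternatively one can demand a hard
photon, at a large cost in rate, as in the soft-track Higgsino search of
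Ref.~\cite{cmz}. Compressed spectra in other models have recently been simulated
in Refs.~\cite{recent}.

This paper uses the two decay leptons alone. The mass-shell constraints on their
momenta are well known \cite{ff,hkss,antler,ms}. At a MC, they have been used to
reject $W$ pairs \cite{hlr}, and cuts on the opening angle appear in
Ref.~\cite{ahry}. The new point is their effect on the two-photon background.
For leptons of unequal energy they suppress it by a factor of order $M^2/s$, in a
region that the customary acoplanarity cut largely discards. This is turned into
explicit bounds, which give a discovery reach and a mass measurement at
$\Delta m$ of a few GeV.

The calculation is analytic, and no events have been simulated. The neutralino is
taken to be a stable bino, the beams are unpolarized, and leptons are assumed to
be identified above 5~GeV outside cones of $20^\circ$. Radiative losses and
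subleading backgrounds are only estimated. They enter through two explicit
factors, $\kappa$ and $k$.

\section{Mass measurement}
\label{mass}

The sleptons move along $\pm\mathbf n$ with velocity $\beta$ and
$\gamma=\sqrt s/(2M)$. They decay isotropically and independently, to leptons of
rest-frame energy $E_*=(M^2-m^2)/(2M)$. If $c$ is the cosine of the decay angle,
the lepton energy and the momentum components relative to the parent direction
are
\begin{equation}
E=\gamma E_*(1+\beta c),\qquad p_\parallel=\gamma E_*(\beta+c),\qquad
p_\perp=E_*\sqrt{1-c^2}. \label{boost}
\end{equation}
Thus $E$ is uniformly distributed between
$E_{\rm min,max}=\gamma E_*(1\mp\beta)$. It also fixes the angle $a$ between the
lepton and its parent,
\begin{equation}
\sin^2\frac a2=\frac{E-p_\parallel}{2E}=\epsilon\,u,\qquad
u=\frac1x-1,\quad x=\frac{E}{\Em},\quad
\epsilon=\frac{1-\beta}{2\beta}\approx\frac{M^2}{s}. \label{angle}
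\end{equation}
Label the harder and softer lepton by $h$ and $s$. The acollinearity $\psi$,
which is the angle between $\mathbf p_h$ and $-\mathbf p_s$, obeys
\begin{equation}
\cos\psi=\cos a_h\cos a_s+\sin a_h\sin a_s\cos\varphi, \label{psi}
\end{equation}
with a uniformly distributed azimuth $\varphi$. In particular,
$|\psi-a_s|\le a_h$.

For trial values of $\Em$ and $\epsilon$, events with one $\ell^+\ell^-$ pair and
no other visible object are selected by
\begin{align}
&0.9<x_h<1,\qquad 0.2<x_s<0.7, \label{ecut}\\
&|\psi-a_s|<a_0,\qquad \text{where}\quad \sin^2(a_0/2)=\epsilon/9. \label{acut}
\end{align}
Here $a_s$ is computed from $x_s$ with eq.~\eqref{angle}. In place of a
polar-angle cut, each event receives the weight
\begin{equation}
w=\sin^2\theta_h\,\sin^2\theta_s\,\sin^2\theta_Q\le1, \label{weight}
\end{equation}
where the $\theta$'s are the polar angles of $\mathbf p_h$, $\mathbf p_s$ and
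$\mathbf Q=\mathbf p_h+\mathbf p_s$. The expectation value of $\sum w$ is
$\lum\int w\,d\sigma$ and its Poisson variance is $\lum\int w^2d\sigma$, where
$\lum$ is the integrated luminosity. The reference point will be
\begin{equation}
\sqrt s=3~\text{TeV},\quad \lum=1000\fb^{-1},\quad M=300\gev,\quad
\Delta m=5\gev, \label{ref}
\end{equation}
for which $\Em=49.1$~GeV and $\epsilon=0.0103$. Since $m_{\ell\ell}\le2\Em$, none
of this signal passes the cut $m_{\ell\ell}>150$~GeV of Ref.~\cite{freitas}.
Moreover, the lower endpoint used in Refs.~\cite{freitas,hlr} lies at 0.5~GeV.

\subsection{Backgrounds}

Let $\mathbf q_{1,2}$ and $y_{1,2}$ be the transverse momenta and rapidities of
the leptons, and $\mathbf K=\mathbf q_1+\mathbf q_2$. For $K\neq0$, the leading
logarithm arises when one photon is quasi-real and the other carries $\mathbf K$.
As $E_\ell\ll\sqrt s$, the muon that emits the latter acts as a Coulomb source.
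The subprocess is then given by the high-energy limit of the Bethe-Heitler
formula \cite{bh}, which for $q_i\gg m_\ell$ reads
\begin{equation}
d\hat\sigma=\frac{4\alpha^2d^2K}{K^4}\,\frac{\alpha}{2\pi^2}
\bigl[z^2+(1-z)^2\bigr]
\Bigl|\frac{\mathbf q_1}{q_1^2}+\frac{\mathbf q_2}{q_2^2}\Bigr|^2dz\,d^2q_1 .
\end{equation}
Here $z$ is the fraction of the photon's light-cone momentum carried by lepton~1,
and the squared modulus equals $K^2/(q_1^2q_2^2)$. The flux of quasi-real photons
from either beam is $(\alpha/\pi)L_\pm\,d\omega_\pm/\omega_\pm$, with
$\omega_\pm=(E_1+E_2\pm Q_z)/2$ and $L_\pm=\ln[sK^2/(4m_\mu^2\omega_\pm^2)]$, up
to a constant of order one \cite{epa}. With
$dz\,d\omega/\omega=z(1-z)\,dy_1dy_2$ one obtains
\begin{equation}
d\sigma_{\gamma\gamma}=\frac{2\alpha^4}{\pi^3}
\bigl[L_+F(z_+)+L_-F(z_-)\bigr]\frac1W\frac{d^3p_1}{E_1}\frac{d^3p_2}{E_2},
\qquad W=q_1^2q_2^2K^2, \label{gg}
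\end{equation}
where $F(z)=z(1-z)[1-2z(1-z)]\le1/8$. No veto on the beam muons has been applied.
Since $4\omega_+\omega_-=m_{\ell\ell}^2+K^2$, one has $L_++L_-\le2L$ with
$L=\ln(s/m_\mu^2)$, which is 20.5 at 3~TeV and 22.9 at 10~TeV. The square bracket
is therefore at most $L/4$.

Equation \eqref{gg} is singular at $K=0$, but it is regular at $\psi=0$ if the
energies differ. To use this, write
$d\Omega_1d\Omega_2=8\pi^2\,d\cos\psi\,d\mu$, where $d\mu$ is the normalized
invariant measure on rigid rotations of the event. With $W=E_1^2E_2^2Q^2w$ and
$Q=|\mathbf Q|$,
\begin{equation}
w\,d\sigma_{\gamma\gamma}\le\frac{4\alpha^4L}{\pi}\,
\frac{dE_1\,dE_2\,d\cos\psi}{E_1E_2\,Q^2}\,d\mu,
\qquad \int w\,d\mu\le\frac{16}{35}. \label{master}
\end{equation}
The second inequality holds because $w\le\frac13\sum_i\sin^6\theta_i$ and each of
the three directions is isotropic under $d\mu$.

The cut \eqref{acut} leaves an interval in $\cos\psi$ of length
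$2\sin a_s\sin a_0\le\frac83\epsilon\sqrt{u_s}$. Using $Q\ge E_h-E_s$ and summing
over the charge of the harder lepton gives
\begin{align}
\lum\int w\,d\sigma_{\gamma\gamma}&\le B_0\equiv
\frac{64J}{\pi}\,\frac{\alpha^4L\,\lum\,\epsilon}{\Em^2},
\qquad \lum\int w^2d\sigma_{\gamma\gamma}\le\frac{16}{35}B_0, \label{B0}\\
J&=\frac13\int_0^{1/9}\!du_h\int_{3/7}^4\!du_s\,
\frac{\sqrt{u_s}\,(1+u_h)(1+u_s)}{(u_s-u_h)^2}. \nonumber
\end{align}
Expanding the denominator in $u_h/u_s$, one finds
$J=0.1855+0.0192+0.0028+0.0005+\dots=0.208$. In convenient units,
$\alpha^4=1104\fb\gev^2$.

The normalization of eq.~\eqref{gg} can be tested against the {\sc Pythia} result
of Ref.~\cite{freitas}, which is 7.4~fb for muon pairs and a $20^\circ$ cone. The
main cuts there are $m_{\ell\ell}>m_0=150$~GeV, $|\cos\Delta\phi|<0.9$ and
$-0.69<\pm y_{\ell^\pm}<1.74$. Setting $L_\pm=L$ and integrating over $q_1q_2$ at
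fixed $\lambda=\ln(q_1/q_2)$ yields
\begin{equation}
\sigma=\frac{2\alpha^4L}{\pi^2m_0^2}\int dy_1dy_2\int d\lambda\,d\Delta\phi\,
\bigl[F(z_+)+F(z_-)\bigr]
\frac{\cosh\Delta y-\cos\Delta\phi}{\cosh\lambda+\cos\Delta\phi},
\end{equation}
with $z_\pm=1/(1+e^{-\lambda\mp\Delta y})$. The $\Delta\phi$ integral is
elementary. The trapezoidal rule in $\lambda$ then gives about 5.4, 7.0, 12 and
19 for the inner integral at $|\Delta y|=0,1,2,3$, and hence
$\sigma\approx11$~fb. This has the right size and lies above the simulated value,
as an upper bound should.

The remaining backgrounds are estimated as follows.
\begin{itemize}
\item For $\gamma\gamma\to\tau^+\tau^-$ one has
$d\sigma/(dy_1dy_2dq^2)\le\alpha^4L^2/(4\pi q^4)$. The collinear decay spectra
for the two $\tau$ helicities are $f=2-6z^2+4z^3$ and $f=\frac43(1-z^3)$. Both
satisfy $f\le2$ and $\int z^3f\,dz\le1/7$. The leptons are thus coplanar, with
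$d\sigma/(dy_hdy_sdq_hdq_s)\le{\rm BR}^2\alpha^4L^2/(7\pi q_h^4)$ and
${\rm BR}=0.18$. After cuts and weighting this amounts to
$1.8\times10^{-4}LB_0/\sqrt\epsilon$. That is 4\% of $B_0$ at the reference point
and below 15\% in all cases considered.
\item Emission of a soft pair in $\mu^+\mu^-\to\nu\bar\nu$, which has
$\sigma_\nu\approx G_F^2M_W^2/2\pi$, gives an invariant density of at most
$\alpha^2\sigma_\nu/(2\pi^4m_{\ell\ell}^4)$ in the eikonal approximation. This is
a fraction $(K/630\gev)^2$ of the two-photon bound. For $m_{\ell\ell}>150$~GeV,
the full $\ell\ell\nu\nu$ rate in Ref.~\cite{freitas} is 3--12\% of the
two-photon rate.
\item The $Z$ peak enters the region \eqref{ecut} only for
$50\gev\lesssim\Em\lesssim120\gev$. As $m_{\ell\ell}^2\approx4x_hx_s\Em^2$, a
veto on $|m_{\ell\ell}-M_Z|<5$~GeV then removes at most 28\% of the signal. At
the reference point $m_{\ell\ell}<83$~GeV, so no veto is needed.
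\end{itemize}
The running of $\alpha$ adds about 10\%. To cover these effects, the bound
\eqref{B0} is multiplied by $k=1.5$. The background and its variance are thus
taken to be
\begin{equation}
B=kB_0=1.44\times10^5\fb\gev^2\;\frac{L}{20.5}\,\frac{\lum\,\epsilon}{\Em^2},
\qquad V=\frac{16}{35}B. \label{BV}
\end{equation}

\subsection{Signal yield}

For $s\gg M_Z^2$, the Born cross section as a function of the slepton polar angle
$\Theta$ is
\begin{equation}
\frac{d\sigma}{d\cos\Theta}=\frac34\sigma_0\,\rho\,\sin^2\Theta,\qquad
\sigma_0=\frac{5\pi\alpha_Y^2\beta^3}{24\,s},\qquad \alpha_Y=\frac1{98.4},
\end{equation}
so that $\sigma_0=2.92\,\beta^3$~fb at 3~TeV. For selectrons $\rho=1$. For
smuons, bino exchange gives $\rho=\frac15+\frac45[s/(m^2-t)-1]^2$ \cite{peskin}.
Put $\zeta=\beta\cos\Theta$. Then $0<m^2-t\le s(1-\zeta)/2$, so the bracket is at
least $(1+\zeta)/(1-\zeta)$. Only the part of $\rho$ that is even in $\zeta$
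contributes, and it satisfies
\begin{equation}
\rho_{\rm even}\ge1+\frac{32}{5}\frac{\zeta^2}{(1-\zeta^2)^2}
\ge1+\frac{32}5\zeta^2+\frac{64}5\zeta^4. \label{rho}
\end{equation}
From here on, the smuon $\rho$ is replaced by this polynomial.

For $\beta>2/3$, a fraction of at least $2\times0.1\times0.5=0.1$ of the signal
passes \eqref{ecut}, and all of these events pass \eqref{acut}. It remains to
bound their mean weight. A direction at angle $a$ from $\mathbf n$, with azimuth
$\chi$ around $\mathbf n$, has a polar angle $\theta$ given by
\begin{equation}
\sin\tfrac\theta2=\bigl|\sin\tfrac\Theta2\cos\tfrac a2
-e^{i\chi}\cos\tfrac\Theta2\sin\tfrac a2\bigr|,\quad
\cos\tfrac\theta2=\bigl|\cos\tfrac\Theta2\cos\tfrac a2
+e^{i\chi}\sin\tfrac\Theta2\sin\tfrac a2\bigr|.
\end{equation}
The $\chi$ average of $\ln|A+A'e^{i\chi}|$ is $\ln\max(|A|,|A'|)\ge\ln|A|$.
Hence $\av{\ln\sin^2\theta}_\chi\ge\ln[\sin^2\Theta\cos^4(a/2)]$. Apply this to
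$\mathbf p_h$, $-\mathbf p_s$ and $\mathbf Q$, with $\mathbf n$ along the parent
of the harder lepton. Jensen's inequality then gives
\begin{equation}
\av w_\chi\ge\sin^6\Theta\prod_{i=h,s,Q}\cos^4\frac{a_i}2
\ge\sin^6\Theta\,\Bigl[1-2\epsilon u_h-2\epsilon u_s
-\frac{Q_\perp^2}{2Q_\parallel^2}\Bigr], \label{jensen}
\end{equation}
where $\cos^4(a/2)\ge\cos a$ and $\cos a_Q\ge1-\frac12\tan^2a_Q$ have been used.

By eqs.~\eqref{boost} and \eqref{angle}, $Q_\parallel=(E_h-E_s)/\beta$ and
$p_\perp^2\le4\epsilon x(1-x)\Em^2$. Thus
$\av{Q_\perp^2}_\varphi\le1.36\,\epsilon\Em^2$. The averages over the region
\eqref{ecut} are $\av{u_h}=0.054$, $\av{u_s}=1.506$ and
$\av{(x_h-x_s)^{-2}}=20\ln\frac{21}{16}=5.44$. The mean of the bracket in
\eqref{jensen} therefore exceeds $1-7\epsilon$.

Finally, events with a lepton inside a cone must be subtracted. At fixed energies
and $\varphi$, the orientation of the event has density
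$\frac32\rho\sin^2\Theta\le\frac32H$ with respect to $d\mu$. Here $H=1$ for
selectrons and $H=3.8$ for smuons. Since $w\le\sin^2\theta_\ell$ for each lepton,
the loss of mean weight is at most
\begin{equation}
2\times\tfrac32H\int_{\cos20^\circ}^1(1-c^2)\,dc<0.011\,H. \label{loss}
\end{equation}
After integration over $\Theta$, the weighted signal is at least
\begin{equation}
S=0.1\,\kappa\,\lum\,\sigma_0
\Bigl[\frac{64}{105}\,R\,(1-7\epsilon)-0.011\,H\Bigr], \label{S}
\end{equation}
with $R=1$ for selectrons and $R=1+0.58\beta^2+0.26\beta^4$ for smuons.

At Born level $\kappa=1$. The probability that initial-state photons take less
than 1\% of a beam's energy is $0.01^b(1+3b/4)\approx0.7$, with
$b=(2\alpha/\pi)(L-1)$ \cite{kf}. All other signal events are counted as lost,
and $\kappa=0.6$ is adopted to allow for final-state radiation as well. No such
factor is applied to the background. For the reference point one obtains
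\begin{equation}
S_{\sm}=161,\qquad S_{\se}=92,\qquad B=616,\qquad V=282. \label{yields}
\end{equation}
The statistical significance $S/\sqrt V$ is 9.6 for smuons and 5.4 for
selectrons.

\subsection{Analysis strategy using the acollinearity}

The two masses follow from the upper endpoint, which measures $\Em$, and from the
mean acollinearity, which measures $\epsilon$. Let the true values of these
parameters be $(1+e)$ and $(1+d)$ times the trial values. The errors are
propagated linearly in $e$ and $d$, and at leading order in $\epsilon$. The
signal density vanishes at the edges of the cut \eqref{acut}, so the efficiency
of this cut does not change at first order.

The window for $x_h$ is extended to 1.05. The bound \eqref{master} decreases with
$E_h$, so the background variance grows to at most $1.5V$. Let $S_1$ and $S_2$ be
the background-subtracted sums of weights below and above $x_h=0.95$. Because the
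spectrum is flat and $w^2\le w$,
\begin{equation}
e=0.05\,\Bigl(\frac{S_2}{S_1}-1\Bigr),\qquad
\delta e\le\frac{0.1\sqrt{S+1.5V}}{S}. \label{de}
\end{equation}

Next consider $X=(\psi^2-a_s^2-a_0^2)/(2a_0a_s)$, evaluated with the trial
values. The cut \eqref{acut} reads $|X|<1$, and the background is uniform in $X$.
For the signal, eq.~\eqref{psi} gives $\av{\psi^2}_\varphi=4\epsilon(u_h+u_s)$ in
terms of the true values. The true $u_s$ exceeds the trial one by $e/x_s$, and
the true $u_h$ has mean $0.054+0.52\,e$. The required averages are
$\av{u_s^{1/2}}=1.17$, $\av{u_s^{-1/2}}=0.94$ and
$\av{x_s^{-1}u_s^{-1/2}}=2.11$. The weighted signal mean of $X$ is then
\begin{equation}
\bar X=-0.081+1.83\,d+3.89\,e,\qquad
\delta\bar X\le\frac{\sqrt{0.28\,S+0.51\,V}}{S}. \label{dX}
\end{equation}
The error uses
$\av{X^2}=\frac92\av{u_h}+\av{(1-9u_h)^2/(36u_s)}<0.28$ for the signal and
$\av{(X-\bar X)^2}=0.34$ for the background. The mean of $X-\bar X$ is small in
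both $x_h$ bins. The two estimators are therefore correlated by only a few
percent, which is neglected.

From $\epsilon\approx M^2/s$ and $\Em\approx\sqrt s\,\Delta m/M$, the relative
shifts of $M$ and $\Delta m$ are $d/2$ and $e+d/2$. The yields \eqref{yields}
give $(\delta e,\delta\bar X)=(0.015,\,0.085)$ for smuons and $(0.025,\,0.14)$
for selectrons. The resulting one-sigma statistical errors are
\begin{align}
&\text{for smuons:} & \delta M&=8.5\gev, & \delta(\Delta m)&=0.12\gev,\\
&\text{for selectrons:} & \delta M&=14\gev, & \delta(\Delta m)&=0.19\gev.
\end{align}
The relative errors on $M$ are 2.8\% and 4.7\%. They match the 2--5\% that
Ref.~\cite{freitas} obtained for 1~TeV sleptons with the same luminosity, at a
mass difference 80 times larger. A tracking resolution of
$\delta p_T/p_T^2\sim10^{-4}\gev^{-1}$ \cite{music} corresponds to 0.5\% at
$\Em$, which is small compared with the windows used here.

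\section{Reach}
\label{reach}

Two criteria are considered. The first is a local statistical significance
$S/\sqrt V\ge5$. The second, $S\ge B$, is modeled on that of Ref.~\cite{freitas}
and needs only a rough knowledge of the background. As $S$ does not depend on
$\Delta m$ and $B\propto\Em^{-2}$, eqs.~\eqref{BV} and \eqref{S} give the
smallest accessible $\Delta m$ directly, see Tab.~\ref{tab}. For $\epsilon\to0$,
and as long as $0.2\,\Em$ lies above the lepton threshold, the first criterion
becomes
\begin{equation}
\Delta m\ge\left\{\begin{matrix}2.1\gev\ \ (\sm)\\ 3.9\gev\ \ (\se)\end{matrix}\right\}
\Bigl(\frac{M}{300\gev}\Bigr)^2\,\frac{0.6}{\kappa}\,
\sqrt{\frac{k}{1.5}\,\frac{L}{20.5}\,\frac{1\,{\rm ab}^{-1}}{\lum}}. \label{law}
\end{equation}
The collider energy enters only through $L$, because the signal falls as $1/s$
and the background as $1/s^2$.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.2}
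\centering
\begin{tabular}{|c|r|c||r|r||l|l||l|l|}
\hline
 & & & \multicolumn{2}{c||}{$S$} & \multicolumn{2}{c||}{$\Delta m$ for $5\sigma$}
 & \multicolumn{2}{c|}{$\Delta m$ for $S=B$}\\
$\sqrt s$, $\lum$ & $M$ & $\epsilon$ & $\sm$ & $\se$ & $\sm$ & $\se$ & $\sm$ & $\se$\\
\hline\hline
3 TeV & 200 & 0.0045 & 176 & 99 & 1.7$^*$ & 1.9 & 4.1$^\dagger$ & 5.5$^\dagger$\\
1 ab$^{-1}$ & 300 & 0.0103 & 161 & 92 & 2.6 & 4.6 & 9.9$^\dagger$ & 13\\
 & 400 & 0.0188 & 140 & 81 & 5.4 & 9.4$^\dagger$ & 19 & 26\\
 & 500 & 0.0303 & 115 & 69 & 11$^\dagger$ & 18$^\dagger$ & 35 & 45\\
\hline
10 TeV & 400 & 0.0016 & 166 & 93 & 1.3 & 2.4$^\dagger$ & 5.0 & 6.8\\
10 ab$^{-1}$ & 1000 & 0.0103 & 145 & 82 & 9.7$^\dagger$ & 17 & 35 & 46\\
\hline
\end{tabular}
\caption{\sl Weighted signal yields and smallest accessible mass differences,
with masses in GeV. The entry marked $*$ is set by the 5~GeV lepton threshold.
Entries marked $\dagger$ are given before the $Z$ veto, which raises them by a
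factor of at most 1.4.}
\label{tab}
\end{table}

The gain does not rest on the low lepton threshold alone. With the 25~GeV
threshold of Ref.~\cite{freitas}, the selection applies unchanged for
$\Em\ge125$~GeV. For $M=300$~GeV at 3~TeV this means $\Delta m\ge13$~GeV, where
$S/B$ is already 1.7 for smuons and 1.0 for selectrons.

At the $5\sigma$ limits $S/B$ is 7--17\%, so the background must be known to
about 1\%. It can be normalized in the regions $|X|>1$ and $x_h>1.05$, which
contain no Born-level signal, and extrapolated with eq.~\eqref{gg}. With a
background uncertainty of 3\%, the smuon signal at the reference point is still
above $6\sigma$.

The bound \eqref{S} becomes weak for slow sleptons. For them, one can keep all
events allowed by eqs.~\eqref{boost}--\eqref{psi} and use $W$ itself as the
weight. No expansion in $\epsilon$ is then needed. Put $r=\gamma^2\beta^2$ and
$v=r\sin^2\Theta$. In units of $E_*$, eq.~\eqref{boost} gives the decay averages
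\begin{equation}
\av{q^2}=\tfrac43v+\tfrac23,\qquad
|\av{q^2\mathbf q}|=\sqrt v\,(2v+\tfrac43),\qquad
\av{q^4}=\tfrac{16}5(v^2+v)+\tfrac8{15}.
\end{equation}
The vectors $\av{q^2\mathbf q}$ of the two leptons are opposite. At fixed
$\Theta$, the mean of $W$ is therefore
$2\av{q^4}\av{q^2}-2|\av{q^2\mathbf q}|^2=\frac8{15}(v^3+4v^2+4v+\frac43)$.
Averaging over $\Theta$ with $\rho=1$ yields
\begin{equation}
\av W=\tfrac8{15}E_*^6P_S,\qquad
P_S=\tfrac43+\tfrac{16}5r+\tfrac{96}{35}r^2+\tfrac{64}{105}r^3 .
\end{equation}
In the same way,
$\av{E_1^2E_2^2Q^2}=E_*^6(2+\frac{46}9r+\frac{56}{15}r^2+\frac8{15}r^3)<3\av W$.
By eq.~\eqref{loss}, the cones then remove less than 4\% of the weighted signal.

For the background, the allowed interval in $\cos\psi$ has length
$2p_{1\perp}p_{2\perp}/(E_1E_2)$. The mean of $Q^2$ on this interval is
$E_*^2[\gamma^2(c_1-c_2)^2+2-c_1^2-c_2^2]$. Inserting both in eq.~\eqref{master}
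leaves only moments of $\sqrt{1-c_i^2}$, with the result
\begin{equation}
\int W^2d\sigma_{\gamma\gamma}\le\frac{64\pi}{35}\,\alpha^4L\,E_*^{10}\,rP_B,
\qquad P_B=1+\tfrac52r+\tfrac74r^2+\tfrac7{32}r^3 .
\end{equation}
For either flavor and any $M<\sqrt s/2$, provided that $E_{\rm min}$ is above
threshold, the significance over the two-photon background is thus at least
\begin{equation}
0.96\,\kappa\,\sigma_0\,\frac{8}{15}\,E_*P_S
\sqrt{\frac{35\,\lum}{64\pi k\,\alpha^4L\,rP_B}}. \label{ZW}
\end{equation}
With 1~ab$^{-1}$ at 3~TeV, this reaches 5 at $\Delta m=22$~GeV for $M=750$~GeV,
and at $\Delta m=54$~GeV for $M=1$~TeV. These two values show what the two-photon
background permits, but they are not complete projections. The weighted
signal-to-background ratio is only 2--4\%, and the $\ell\ell\nu\nu$ estimates
above do not extend to this wider selection.

\section{Spin determination}
\label{spin}

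The harder lepton follows its parent to within $a_0$, so it measures the
production angle. This angle is a familiar probe of spin \cite{battaglia}. The
test is cleanest for $\ell=e$. As the alternative hypothesis, take fermions with
the same masses, produced through $s$-channel gauge bosons. An example is a
chargino decaying to $e\tilde\nu_e$, with a heavy $\tilde\nu_\mu$.

At leading order in $\epsilon$, each fermion helicity configuration contributes
$(1\pm\cos\Theta)^2$, and their interference vanishes in the average over $\chi$.
The even part of the distribution is thus $1+\cos^2\Theta$ for any decay
couplings, compared with $\sin^2\Theta$ for scalars. At this order
$w=\sin^6\Theta$, and the weighted mean $T$ of $\cos^2\theta_h$ is
\begin{equation}
T_0=\frac1{11}\quad\text{for scalars},\qquad
T_{1/2}=\frac7{55}\quad\text{for fermions}.
\end{equation}
Both hypotheses are given the same yield $S$, so that only the shape is used.
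With $c=\cos\Theta$, the variance of $T$ under the fermion hypothesis obeys
\begin{align}
S^2(\delta T)^2&\le
S\,\frac{\int(1+c^2)(1-c^2)^6(c^2-T_{1/2})^2dc}{\int(1+c^2)(1-c^2)^3dc}
+V\,\frac{\int(1-c^2)^3(c^2-T_{1/2})^2dc}{\int(1-c^2)^3dc}\nonumber\\
&=0.0082\,S+0.0182\,V,
\end{align}
where the second term follows from eq.~\eqref{master}.

For $M=300$~GeV and $\Delta m=20$~GeV at 3~TeV, one has $V=18.5$, and the two
spins are separated by $3.2\sigma$. The spin analysis of Ref.~\cite{freitas}
demands a lepton above 400~GeV, so it retains no signal at this mass for
$\Delta m<43$~GeV. For $\Delta m=5$~GeV, the separation is only $1.4\sigma$ at
3~TeV. It rises to $3.1\sigma$ with 10~ab$^{-1}$ at 10~TeV, where $S=93$ and
$V=24$. The selected sample can thus provide evidence for the spin, but not a
$5\sigma$ determination.

\section{Conclusions}

Blind cones in a muon collider detector do not restrict slepton studies to mass
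differences of order 100~GeV. Nearly back-to-back leptons with unequal energies
make up a fixed fraction of the signal from boosted sleptons. The two-photon
background in this region is bounded by a constant times
$\alpha^4LM^4/(s^2\Delta m^2)$, without any veto on the beam muons.

The resulting reach is 1--10~GeV in $\Delta m$ for slepton masses of
200--400~GeV. This extends into the co-annihilation region, although not to its
tip, where $\Delta m\to0$. The same events give both masses to a few percent at
$\Delta m=5$~GeV, with the acollinearity taking the place of the lower energy
endpoint. For 1~TeV sleptons at a 10~TeV collider, the reach is 10--17~GeV.

The inequalities \eqref{B0} and \eqref{S} hold at leading order, the former in
the equivalent-photon approximation. The factors $\kappa$ and $k$ are estimates,
and eq.~\eqref{law} shows how the reach depends on them. Identification losses
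and fake leptons caused by the beam-induced background are not included. They
matter most for soft electrons and will have to be determined with a detector
simulation.

\end{document}
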